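\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}

\begin{document}

\title{Spectral and edge densities of hereditary properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of Nikiforov's theorem that
$\lambda^{(p)}(\mathcal{P})=\pi(\mathcal{P})$ for every hereditary property
$\mathcal{P}$ of $r$-graphs and every $p>1$. The proof rests on one
observation: a function that is affine in each variable attains its maximum
over a cube at a corner. It needs no eigenequations and no estimates of
degrees, and it shows at the same time that the limit
$\lambda^{(p)}(\mathcal{P})$ exists.

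The same argument gives a counterpart of the theorem for the smallest
eigenvalue $\lambda_{\min}^{(p)}$.
\end{abstract}

The main theorem in the extremal part of Nikiforov's paper \cite{Nik14} says
that, within a hereditary property of uniform hypergraphs, maximizing the
eigenvalue $\lambda^{(p)}$ is asymptotically the same as maximizing the number
of edges, provided that $p>1$. It is Theorem 9.3 in the arXiv version of that
paper, and its original proof is in \cite[Theorem 12]{NikA}; see also
\cite{NikC} for $2$-graphs. Our purpose is to prove it in full generality,
directly from the definitions.\medskip

We know of two earlier proofs of the full statement. The one in \cite{NikA}
reduces the case $p>r$ to $p=r$ and settles the range $1<p\leq r$ by a chain of
analytic lemmas. Zheng, Li and Su \cite{ZLS25}, who extended the theorem from
edges to copies of a fixed graph, proceed in four steps. They use the
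eigenequations and vertex deletion to show that the normalized extremal
eigenvalue is monotone in the order $n$. From the divergence of
$\sum 1/(n\log n)$ they get infinitely many $n$ at which it barely changes. For
infinitely many $n$ they then show that an extremal eigenvector has no small
entries. Finally, they turn this into a lower bound on the minimum degree. None
of these steps is needed below.\medskip

Closest to our argument is recent work on $2$-graphs, in which a vector from
$[0,1]^{n}$ is read as a list of probabilities for choosing a random induced
subgraph. Cai, Zeng and Zhang \cite[Section 2]{CZZ26} use this device in their
study of a problem of Guiduli. Liu \cite[Section 5]{Liu26} applies it to a
rescaled Perron vector, and so passes from edge bounds to spectral bounds for
finite families of nonbipartite forbidden subgraphs; in that case, where
$r=p=2$, the resulting error term is finer than ours. Both papers estimate
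moments of the size of the random set. Another route for $2$-graphs, through
weighted Tur\'{a}n theorems, is taken by Li \cite{Li26}.

Moving to a corner of the cube is the familiar deterministic form of such
sampling, and we claim no credit for the principle. Our point is to apply it to
the \emph{difference} between the polynomial of the graph and a multiple of the
polynomial of the complete graph. For a hereditary property this difference is
bounded above on the whole cube by a constant independent of $n$. Hence nothing
has to be rescaled, no moments have to be estimated, and all $r$ and $p$ are
treated at once.\medskip

Section \ref{Def} fixes the notation. Section \ref{Main} contains the theorem
and its whole proof. Section \ref{Min} is a supplement about
$\lambda_{\min}^{(p)}$, and Section \ref{Cons} has a few remarks and a problem.
Two standard facts are recalled in Section \ref{Facts}.

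\section{\label{Def}Definitions}

Fix $r\geq2$. An $r$\emph{-graph} $G$ of order $n$ has vertex set
$[n]=\{1,\ldots,n\}$ and a set $E(G)$ of $r$-subsets of $[n]$, its edges. As in
\cite{Nik14}, $|G|$ is the number of edges, $G[U]$ is the subgraph induced by a
set $U$, and $K_{n}^{r}$ is the complete $r$-graph of order $n$. The
\emph{polyform} of $G$ is
\[
P_{G}(\mathbf{x}):=r!\sum_{\{i_{1},\ldots,i_{r}\}\in E(G)}x_{i_{1}}\cdots
x_{i_{r}},\qquad\mathbf{x}\in\mathbb{R}^{n}.
\]
For real $p\geq1$, let $|\mathbf{x}|_{p}$ be the $l^{p}$ norm of $\mathbf{x}$,
and put
\[
\lambda^{(p)}(G):=\max_{|\mathbf{x}|_{p}=1}P_{G}(\mathbf{x}),\qquad
\lambda_{\min}^{(p)}(G):=\min_{|\mathbf{x}|_{p}=1}P_{G}(\mathbf{x}).
\]
The first of these parameters is due to Keevash, Lenz and Mubayi \cite{KLM14}.

A family $\mathcal{P}$ of $r$-graphs is a \emph{hereditary property} if it is
closed under isomorphism and under passing to induced subgraphs; it is
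\emph{monotone} if it is also closed under deleting edges. Its members of order
$n$ form the set $\mathcal{P}_{n}$. As usual, every $\mathcal{P}_{n}$ is assumed
to be nonempty, so that we can define
\[
ex(\mathcal{P},n):=\max_{G\in\mathcal{P}_{n}}|G|,\qquad
\lambda^{(p)}(\mathcal{P},n):=\max_{G\in\mathcal{P}_{n}}\lambda^{(p)}(G).
\]
The \emph{edge density} of $\mathcal{P}$ is
\[
\pi(\mathcal{P}):=\lim_{n\rightarrow\infty}ex(\mathcal{P},n)\Big/\binom{n}{r}.
\]
This limit exists by the averaging argument of Katona, Nemetz and Simonovits
\cite{KNS64}, which is repeated in Section \ref{Facts}.

\section{\label{Main}The equality of $\lambda^{(p)}(\mathcal{P})$ and
$\pi(\mathcal{P})$}

Here is the theorem to be proved.

\begin{theorem}[Nikiforov]
\label{thMain}Let $p>1$. For every hereditary property $\mathcal{P}$ of
$r$-graphs, the limit
\[
\lambda^{(p)}(\mathcal{P}):=\lim_{n\rightarrow\infty}
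\lambda^{(p)}(\mathcal{P},n)\,n^{r/p-r}
\]
exists and is equal to $\pi(\mathcal{P})$.
\end{theorem}

We deduce it from a bound that holds for all $r$-graphs.

\begin{proposition}
\label{proCube}Let $p\geq1$ and $c\geq0$. If $G$ is an $r$-graph of order $n$,
then
\begin{equation}
\lambda^{(p)}(G)\leq cn^{r-r/p}+r!\max_{U\subseteq[n]}
\left(|G[U]|-c\binom{|U|}{r}\right).\label{cube}
\end{equation}
\end{proposition}

\begin{proof}
Write $M$ for the last term of (\ref{cube}). The function
$F:=P_{G}-cP_{K_{n}^{r}}$ is affine in each variable. So, starting from any
point of $[0,1]^{n}$, we can move the coordinates one at a time to $0$ or $1$
without decreasing $F$. We end at the indicator vector of some set $U$, where
$F$ equals $r!\big(|G[U]|-c\binom{|U|}{r}\big)$. Hence $F\leq M$ on $[0,1]^{n}$.

Now let $|\mathbf{x}|_{p}=1$ and set $y_{i}:=|x_{i}|$. Then
$\mathbf{y}\in[0,1]^{n}$, and so
\[
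P_{G}(\mathbf{x})\leq P_{G}(\mathbf{y})\leq cP_{K_{n}^{r}}(\mathbf{y})+M
\leq c(y_{1}+\cdots+y_{n})^{r}+M\leq cn^{r-r/p}+M,
\]
where the last step is the Power Mean inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thMain}]
Fix $c>\pi(\mathcal{P})$, and choose $m\geq r$ such that
$ex(\mathcal{P},k)\leq c\binom{k}{r}$ for all $k>m$. Let $G\in\mathcal{P}_{n}$
and $U\subseteq[n]$. If $|U|>m$, the bracket in (\ref{cube}) is at most $0$,
because $G[U]\in\mathcal{P}$. If $|U|\leq m$, it is at most $\binom{m}{r}$.
Hence
\[
\lambda^{(p)}(G)\leq cn^{r-r/p}+m^{r}.
\]
On the other hand, the vector $(n^{-1/p},\ldots,n^{-1/p})$ shows that
$\lambda^{(p)}(G)\geq r!|G|n^{-r/p}$. Maximizing over $G\in\mathcal{P}_{n}$, we
get
\begin{equation}
\frac{r!\,ex(\mathcal{P},n)}{n^{r}}\leq\lambda^{(p)}(\mathcal{P},n)\,n^{r/p-r}
\leq c+\left(\frac{m}{n^{1-1/p}}\right)^{r}.\label{sand}
\end{equation}
As $n\rightarrow\infty$, the left side tends to $\pi(\mathcal{P})$, and the
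right side tends to $c$, since $p>1$. As $c>\pi(\mathcal{P})$ was arbitrary, the
theorem follows.
\end{proof}

Note that $m$ does not depend on $p$. Thus (\ref{sand}) also allows $p$ to vary
with $n$, and even to approach $1$.

\begin{corollary}
\label{corVar}Let $\mathcal{P}$ be a hereditary property of $r$-graphs. If
$p_{n}\geq1$ and $n^{1-1/p_{n}}\rightarrow\infty$, then
\[
\lim_{n\rightarrow\infty}\lambda^{(p_{n})}(\mathcal{P},n)\,n^{r/p_{n}-r}
=\pi(\mathcal{P}).
\]
\end{corollary}

The condition on $p_{n}$ cannot be weakened. Indeed, let $\mathcal{P}$ consist
of the $r$-graphs with at most one edge, so that $\pi(\mathcal{P})=0$. Giving
the value $r^{-1/p}$ to the vertices of an edge and $0$ to all others, we see
that $\lambda^{(p)}(\mathcal{P},n)\geq r!/r^{r}$ for all $p\geq1$ and $n\geq r$.
So the conclusion fails whenever $n^{1-1/p_{n}}$ has a bounded subsequence.

\section{\label{Min}A counterpart for $\lambda_{\min}^{(p)}$}

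For a hereditary property $\mathcal{P}$, put
\[
\lambda_{\min}^{(p)}(\mathcal{P},n):=\min_{G\in\mathcal{P}_{n}}
\lambda_{\min}^{(p)}(G),\qquad
\lambda_{\min}^{(p)}(\mathcal{P}):=\lim_{n\rightarrow\infty}
\lambda_{\min}^{(p)}(\mathcal{P},n)\,n^{r/p-r}.
\]
Nikiforov \cite[Section 9]{Nik14} proved that this limit exists, and pointed out
that he had no analog of Theorem \ref{thMain} for it. The above proof supplies
one, once edges are counted with signs.

\subsection{Hereditary properties}

For an $r$-graph $G$ of order $n$, let
\[
b(G):=\max\left\{-P_{G}(\mathbf{s})/r!:\mathbf{s}\in\{-1,1\}^{n}\right\}.
\]
In words, $b(G)$ is the maximum, over all vertex sets $W$, of the number of
edges $e$ with $|e\cap W|$ odd minus the number of those with $|e\cap W|$ even.
The mean of $P_{G}$ over $\{-1,1\}^{n}$ is zero, so $0\leq b(G)\leq|G|$. Set
\[
b(\mathcal{P},n):=\max_{G\in\mathcal{P}_{n}}b(G),\qquad
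\beta(\mathcal{P}):=\lim_{n\rightarrow\infty}b(\mathcal{P},n)\Big/\binom{n}{r}.
\]
Again the limit exists by averaging; see Section \ref{Facts}.

\begin{theorem}
\label{thMin}Let $p>1$. For every hereditary property $\mathcal{P}$ of
$r$-graphs, the limit $\lambda_{\min}^{(p)}(\mathcal{P})$ exists and is equal to
$-\beta(\mathcal{P})$.
\end{theorem}

\begin{proof}
Fix $c>\beta(\mathcal{P})$, and choose $m\geq r$ such that
$b(\mathcal{P},k)\leq c\binom{k}{r}$ for all $k>m$. Let $G\in\mathcal{P}_{n}$
and $|\mathbf{x}|_{p}=1$. Write $x_{i}=s_{i}y_{i}$, where $s_{i}=\pm1$ and
$y_{i}\in[0,1]$. The function
\[
F(\mathbf{z}):=-P_{G}(s_{1}z_{1},\ldots,s_{n}z_{n})-cP_{K_{n}^{r}}(\mathbf{z})
\]
is affine in each variable and vanishes at the origin. At the indicator vector
of a nonempty set $U$ its value is at most
\[
r!\left(b(G[U])-c\binom{|U|}{r}\right)\leq m^{r},
\]
as we see by considering $|U|>m$ and $|U|\leq m$ in turn. Hence
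$F(\mathbf{y})\leq m^{r}$, and so
\[
-P_{G}(\mathbf{x})\leq cP_{K_{n}^{r}}(\mathbf{y})+m^{r}\leq cn^{r-r/p}+m^{r}.
\]
On the other hand, the vectors with entries $\pm n^{-1/p}$ show that
$-\lambda_{\min}^{(p)}(G)\geq r!\,b(G)n^{-r/p}$. Therefore,
\[
\frac{r!\,b(\mathcal{P},n)}{n^{r}}\leq
-\lambda_{\min}^{(p)}(\mathcal{P},n)\,n^{r/p-r}
\leq c+\left(\frac{m}{n^{1-1/p}}\right)^{r}.
\]
It remains to let $n\rightarrow\infty$ and then
$c\rightarrow\beta(\mathcal{P})$.
\end{proof}

\subsection{Monotone properties and odd transversals}

For monotone properties $\beta(\mathcal{P})$ is an ordinary edge density. An
\emph{odd transversal} of $G$ is a vertex set $W$ such that $|e\cap W|$ is odd
for all $e\in E(G)$. The $r$-graphs that have one, including those with no
edges, form a monotone property, which we denote by $\mathcal{O}$. For $r=2$
these are the bipartite graphs.

\begin{corollary}
If $\mathcal{P}$ is a monotone property of $r$-graphs and $p>1$, then
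\[
\lambda_{\min}^{(p)}(\mathcal{P})=-\pi(\mathcal{P}\cap\mathcal{O}).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thMin}, it suffices to show that
$b(\mathcal{P},n)=ex(\mathcal{P}\cap\mathcal{O},n)$. Every $G\in\mathcal{O}$
satisfies $b(G)=|G|$, so $b(\mathcal{P},n)\geq ex(\mathcal{P}\cap\mathcal{O},n)$.
Conversely, let $G\in\mathcal{P}_{n}$, and let $W$ be a set for which $b(G)$ is
attained. Deleting all edges $e$ with $|e\cap W|$ even leaves a graph of order
$n$ that belongs to $\mathcal{P}\cap\mathcal{O}$ and has at least $b(G)$ edges.
\end{proof}

\section{\label{Cons}Concluding remarks}

Proposition \ref{proCube} and its proof remain valid if the edges carry
nonnegative weights, which multiply the monomials of $P_{G}$, and $|G|$ denotes
the total weight. This covers the extension of Theorem \ref{thMain} due to
Zheng, Li and Su \cite{ZLS25}. Indeed, given a fixed $r$-graph $Q$ of order $q$
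and a graph $H\in\mathcal{P}_{n}$, weight each $q$-set $I$ by the number of
copies of $Q$ in $H[I]$, which is at most $q!$. The total weight within a set
$U$ is then the number of copies of $Q$ in $H[U]$. So the proof of Theorem
\ref{thMain} applies with copies of $Q$ in place of edges, $q$ in place of $r$,
and $q!\,m^{q}$ in place of $m^{r}$.\medskip

We have made no attempt to optimize the error term in (\ref{sand}). Liu's result
\cite{Liu26} for $2$-graphs suggests the following problem.

\begin{problem}
Let $p>1$ and $0\leq t<r$. If $\mathcal{P}$ is a hereditary property of
$r$-graphs with $ex(\mathcal{P},n)=\pi(\mathcal{P})\binom{n}{r}+O(n^{t})$, find
the largest possible order of growth of
$\lambda^{(p)}(\mathcal{P},n)-\pi(\mathcal{P})n^{r-r/p}$.
\end{problem}

\section{\label{Facts}Two standard facts}

\subsection{The Power Mean inequality}

We used this inequality in the following form; see \cite{HLP88}. \emph{If
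$p\geq1$ and $\mathbf{y}\in\mathbb{R}^{n}$ is nonnegative, then}
\[
y_{1}+\cdots+y_{n}\leq n^{1-1/p}|\mathbf{y}|_{p}.
\]
The accompanying bound $P_{K_{n}^{r}}(\mathbf{y})\leq(y_{1}+\cdots+y_{n})^{r}$
follows by expanding the right side and discarding the products with a repeated
index.

\subsection{Averaging}

This is the argument of \cite{KNS64}. Let $\mathcal{P}$ be hereditary, $n>r$,
and $G\in\mathcal{P}_{n}$. Each edge of $G$ survives in exactly $n-r$ of the
vertex-deleted subgraphs $G-v$, and so
\[
(n-r)|G|=\sum_{v\in[n]}|G-v|\leq n\cdot ex(\mathcal{P},n-1).
\]
Since $(n-r)\binom{n}{r}=n\binom{n-1}{r}$, the nonnegative sequence
$ex(\mathcal{P},n)/\binom{n}{r}$ is nonincreasing, and therefore converges.
Counting the edges with the signs given by a vector $\mathbf{s}$ that attains
$b(G)$, we get likewise
\[
(n-r)\,b(G)\leq\sum_{v\in[n]}b(G-v)\leq n\cdot b(\mathcal{P},n-1),
\]
so $b(\mathcal{P},n)/\binom{n}{r}$ converges as well.

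\renewcommand{\refname}{List of references}
\end{document}
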